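# The tensor square of the minimal representation of split $G_2$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The connected linear split group $G$ of type $G_2$ has a unitary representation $\pi$ whose annihilator is the Joseph ideal [V]. This *minimal* representation occurs in the degenerate principal series $I(s,\varepsilon)$, $s\in\mathbb C$, $\varepsilon\in\mathbb Z/2$, induced from characters of the Heisenberg parabolic subgroup. In our normalization $I(s,\varepsilon)$ is unitary for imaginary $s$, and $I(s,0)$ has a vector fixed by the maximal compact subgroup $K$.

We answer two questions about the Hilbert tensor square of $\pi$:

1. Which representation is generated by the $K$-fixed vectors in $\pi\otimes\pi$?
2. How does its orthogonal complement decompose?

Such decompositions are known for the oscillator representation [KaV], for the singletons of $SO(3,2)$ [FF], for minimal holomorphic representations [Z], and for $O(p,q)$ [D]. In each of these cases the complexified group has a parabolic subgroup with abelian unipotent radical. The group $G_2$ has none.

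The closest earlier work is due to Yuan [Y]. It shows that the Casimir operator on $(\pi\otimes\pi)^K$ is diagonalized by Wilson polynomials. Yuan conjectures that this space generates a multiplicity free direct integral of the representations $I(it,0)$, and leaves the identification open [Y, §7]. We prove the conjecture, and we also determine the rest of the tensor square.

The $K$-types are labelled by pairs $(a,b)$ as in §1.1. For $n\ge0$, the $K$-type $(6n+4,0)$ occurs once in $I(n+\frac12,n)$. Let $D_n$ be the irreducible subquotient that contains it.

**Theorem 0.1.** *The modules $D_n$ are unitarizable, and*
$$
\pi\otimes\pi\;\simeq\;\int_{(0,\infty)}^{\oplus} I(it,0)\,dt\;\oplus\;\int_{(0,\infty)}^{\oplus} I(it,1)\,dt\;\oplus\;\bigoplus_{n\ge0}D_n .
$$
*This decomposition is multiplicity free. The $K$-fixed vectors generate the first integral. The symmetric square consists of the first integral and the $D_n$ with $n$ even.*

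The proof has three parts. First, every irreducible unitary representation of $G$ has a $K$-type close to a wall of the dominant chamber. Second, on these $K$-types the Casimir operator of $\pi\otimes\pi$ is a scalar Jacobi matrix, which we diagonalize. For the trivial $K$-type this is the method of [Z] and [Y]. Third, we identify the constituents by comparison with finite-dimensional modules, using the structure of the Joseph ideal.

The same argument answers the first question for the other exceptional groups of quaternionic type. We do not treat the second question for them.

**Theorem 0.2.** *Let $\pi$ be the minimal representation of the simply connected group of type $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$ or $E_{8(-24)}$. The $K$-fixed vectors in $\pi\otimes\pi^*$ generate the multiplicity free representation $\int_{(0,\infty)}^\oplus I(it,0)\,dt$.*

The spectral parameters used in the proofs are listed in the appendix.

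## 1. Preliminaries

This section fixes notation and collects known facts. We write $\mathfrak g=\mathfrak k+\mathfrak p$ for the complexified Cartan decomposition.

### 1.1 Roots and $K$-types

We have $K=(SU_2\times SU_2)/\{\pm(1,1)\}$. Its irreducible representations are
$$(a,b)=S^a\boxtimes S^b,\qquad a,b\ge 0,\quad a\equiv b \pmod 2,$$
where $S^a$ has dimension $a+1$. The compact roots are $(\pm2,0)$ and $(0,\pm2)$. The noncompact roots are the weights $(\pm3,\pm1)$, $(\pm1,\pm1)$ of $\mathfrak p\simeq(3,1)$.

Normalize the invariant form so that long roots have squared length $2$. Then
$$\langle(a,b),(a',b')\rangle=(aa'+3bb')/6 .$$
Let $\Omega=\Omega_{\mathfrak k}+\Omega_{\mathfrak p}$ be the Casimir element. At the infinitesimal character $\lambda$ it acts by $\langle\lambda,\lambda\rangle-\frac{14}3$. On the $K$-type $(a,b)$, the element $\Omega_{\mathfrak k}$ acts by $\frac16a(a+2)+\frac12b(b+2)$.

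Choose an orthonormal basis of $\mathfrak p$ consisting of root vectors $Y_\xi$, with $\overline{Y_\xi}=Y_{-\xi}$. A smooth unit vector $v$ of weight $\mu$ in a unitary representation satisfies
$$
\langle\Omega_{\mathfrak p}v,v\rangle=-\sum_\xi\|Y_\xi v\|^2,\qquad \|Y_\xi v\|^2-\|Y_{-\xi}v\|^2=\langle\mu,\xi\rangle. \tag{1}
$$

We also need Parthasarathy's Dirac inequality (see [HP]). If $\mu$ is a $K$-type of an irreducible unitary representation and $\mu-\rho_n$ is dominant, then $|\mu-\rho_n+\rho_c|^2\ge\langle\lambda,\lambda\rangle$. We use the positive system with simple roots $(-1,1)$, $(3,-1)$, for which $\rho_n=(3,1)$ and $\rho_c=(1,1)$. If $\Omega$ acts by $c$, the inequality reads
$$
(a-2)^2+3b^2\ge 6c+28\qquad\text{for every $K$-type with } a\ge3,\ b\ge1. \tag{2}
$$

### 1.2 Degenerate principal series

Let $X$ be a real highest root vector for a split Cartan subalgebra. The stabilizer of $\mathbb RX$ is the Heisenberg parabolic $P=LN$, with $L\simeq GL_2(\mathbb R)$. It acts on $X$ by the character $\chi=\det$. Using normalized induction, put
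$$I(s,\varepsilon)=\operatorname{Ind}_P^G\big(\operatorname{sgn}(\chi)^\varepsilon|\chi|^s\big).$$
The central element
$$H=\tfrac12\Omega+\tfrac94$$
acts on $I(s,\varepsilon)$ by $s^2$. For real $t\ne0$, the representation $I(it,\varepsilon)$ is irreducible by the theorem of Bruhat and Harish-Chandra [KoV].

Let $F_k\subset U(\mathfrak g)$ be the irreducible $\operatorname{ad}\mathfrak g$-module generated by $X^k$. It is self-dual. Matrix coefficients against $X^k$ give an embedding
$$
F_k\hookrightarrow I(-k-\tfrac32,k). \tag{3}
$$

As a $K$-module, $I(s,0)\oplus I(s,1)$ is induced from the trivial character of $SO_2\subset K\cap L=O_2$. By a Cayley transform, this circle is conjugate to the coroot circle of the noncompact short root $(1,-1)$. Hence the multiplicity of $(a,b)$ in $I(s,0)\oplus I(s,1)$ is the number of its weights of the form $(3r,r)$.

**Definition.** The $K$-types $(2j,0)$, $(0,2l)$ and $(2,2l)$, with $j,l\ge0$, are called *special*.

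Each special $K$-type occurs exactly once in $I(s,0)\oplus I(s,1)$.

### 1.3 The minimal representation

Let $V$ be the Harish-Chandra module of $\pi$. By [V] (see also [K]), $\Omega$ acts on $V$ by $-\frac{28}9$, and
$$V=\bigoplus_{m\ge1}E_m,\qquad E_m\simeq(3m-1,m-1).$$
The annihilator of $V$ is the Joseph ideal $J$. By [G],
$$
U(\mathfrak g)=J\oplus\bigoplus_{k\ge0}F_k. \tag{4}
$$

We realize $(a,b)$ on polynomials of bidegree $(a,b)$ in $x=(x_1,x_2)$ and $y=(y_1,y_2)$. We use the Fischer inner product, in which monomials are orthogonal and $\|x^py^q\|^2=p!\,q!$. Identify $\mathfrak p$ and each $E_m$ isometrically with these models. An element $Y\in\mathfrak p$ acts on $V$ as $Y^++Y^-$, where $Y^\pm E_m\subset E_{m\pm1}$.

**Lemma 1.1.** *The identifications can be chosen so that $Y^+$ acts on $E_m$ as multiplication by $c_mY$, where $c_m>0$ and*
$$c_m^2=\frac2{9m(m+1)}.$$
*Moreover, $V$ has a nondegenerate invariant symmetric bilinear form $(\cdot,\cdot)$.*

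*Proof.* Put $u_m^\pm=\sum_\xi\|Y_\xi^\pm v\|^2$ for a unit vector $v\in E_m$. Formula (1), and the equality of the Hilbert–Schmidt norms of adjoint maps, give
$$u_m^++u_m^-=2m^2+\tfrac{22}9,\qquad u_m^+\dim E_m=u_{m+1}^-\dim E_{m+1}.$$
We have $u_1^-=0$ and $\dim E_m=3m^2$. The unique solution is therefore
$$u_m^\pm=(m\pm1)(m\pm\tfrac13)(m\pm\tfrac23)/m .$$

By Schur's lemma, $Y^+$ is multiplication by $c_mY$ for some constant $c_m$. We adjust the phases so that $c_m\ge0$. If $p$ runs over an orthonormal basis of $S^r$ and $v\in S^a$ is a unit vector, then $\sum_p\|pv\|^2=(a+2)\cdots(a+r+1)/r!$. Thus
$$u_m^+=c_m^2\,(3m+1)(3m+2)(3m+3)(m+1)/6,$$
which gives $c_m$.

Unitarity determines $Y^-$ from $Y^+$. So $V$ is determined among unitary modules by its $K$-types and its Casimir eigenvalue, and it is therefore self-dual. The invariant bilinear form is unique up to a scalar. It is symmetric because its restriction to $E_1=(2,0)$ is symmetric. ∎

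### 1.4 Wilson polynomials

The monic Wilson polynomials with parameters $p_1,\dots,p_4$ and $S=\sum p_r$ satisfy
$$\zeta P_k(\zeta)=P_{k+1}(\zeta)+(A_k+C_k-p_1^2)P_k(\zeta)+A_{k-1}C_kP_{k-1}(\zeta),$$
where
$$
A_k=\frac{(k+S-1)\prod_{r\ge2}(k+p_1+p_r)}{(2k+S-1)(2k+S)},\qquad
C_k=\frac{k\prod_{2\le r<r'}(k+p_r+p_{r'}-1)}{(2k+S-2)(2k+S-1)}.
$$
Suppose that all the parameters are positive, or that $p_4<0$ and $p_4+p_r>0$ for $r\le3$. Then the $P_k$ are orthogonal for a positive measure consisting of a positive density on $\zeta>0$ and atoms at the points $-(p_4+k)^2$ with $k\in\mathbb Z_{\ge0}$, $p_4+k<0$. See [W] or [KLS, §9.1].

**Lemma 1.2.** *Let $\alpha>0$ and $\beta+\gamma\ge0$. Suppose that $1+\alpha$ exceeds $|\beta|$, $|\gamma|$ and $|\beta-\gamma|$, and differs from $\beta+\gamma$. Consider the Jacobi matrix indexed by $m\in\alpha+\frac12+\mathbb Z_{\ge0}$, with diagonal entries $h_m$ and $(m,m+1)$ entries $b_m>0$, where*
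$$
h_m=\alpha^2+\beta^2+\gamma^2-2m^2-\tfrac12,\qquad
b_m^2=\frac{(z^2-\alpha^2)(z^2-\beta^2)(z^2-\gamma^2)}{z^2-\frac14},\qquad z=m+\tfrac12. \tag{5}
$$
*If this matrix is essentially self-adjoint, then the spectral measure of the first basis vector consists of a positive density on $(-\infty,0)$ and atoms at the points $s^2$ with*
$$s=\beta+\gamma-\alpha-1-2k>0,\qquad k\in\mathbb Z_{\ge0}.$$

*Proof.* Take the four parameters $\frac12(1+\alpha\pm\beta\pm\gamma)$, with two plus signs in $p_1$ and two minus signs in $p_4$. They satisfy the conditions above. For $m=k+\alpha+\frac12$ we get
$$4mA_k=\prod_{\eta=\alpha,\beta,\gamma}(m+\tfrac12+\eta),\qquad 4mC_k=\prod_{\eta=\alpha,\beta,\gamma}(m-\tfrac12-\eta).$$
Hence $16A_kC_{k+1}=b_m^2$ and $-4(A_k+C_k-p_1^2)=h_m$. Up to the signs of the basis vectors, our matrix is multiplication by $-4\zeta$ in the basis of orthonormal Wilson polynomials. Essential self-adjointness makes the orthogonality measure unique. ∎

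## 2. The tensor square

### 2.1 $K$-types near the walls

The following proposition reduces the problem to special $K$-types. Its proof follows the familiar pattern, due to Parthasarathy and Schmid, of computing the Casimir eigenvalue on an extremal $K$-type.

**Proposition 2.1.** *Every irreducible unitary representation $\sigma$ of $G$ has a $K$-type $(a,b)$ with $a\le2$ or $b=0$.*

*Proof.* Suppose not. Then (2) applies to every $K$-type of $\sigma$.

First take a $K$-type $(a',b')$ with $b'$ minimal, and a unit highest weight vector $v$ in it. Put
$$U_\pm=\sum_{r=\pm1,\pm3}\|Y_{(r,\pm1)}v\|^2 .$$
By (1), $U_+-U_-=2b'$. For each $r$, the action of $Y_{(r,\pm1)}$ defines a map $S^1\otimes S^{b'}\to\sigma$ that is equivariant for the second $SU_2$. By minimality it kills the summand $S^{b'-1}$. Therefore $U_-=U_+/(b'+1)$. Since $b'\ge1$, we obtain $U_++U_-=2(b'+2)$. Now (1) gives
$$6c+28=(a'+1)^2+3(b'-1)^2 .$$
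Comparing with (2), we find that
$$a'\le b'. \tag{6}$$

Next take a $K$-type $(a,b)$ with $a$ minimal, and a unit highest weight vector $v$ in it. Put
$$N_k=\sum_\pm\|Y_{(3-2k,\pm1)}v\|^2,\qquad 0\le k\le3.$$
By (1),
$$N_0-N_3=a,\qquad N_1-N_2=a/3. \tag{7}$$
The two maps $S^3\otimes S^a\to\sigma$ given by the action of $\mathfrak p$ kill the summands $S^{a-1}$ and $S^{a-3}$. Hence $N_k=Af_k+Bg_k$ for some constants $A,B$. Here $f_k$ and $g_k$ are the squared Clebsch–Gordan coefficients for $S^{a+3}$ and $S^{a+1}$:

| $k$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|
| $f_k$ | $1$ | $\frac3{a+3}$ | $\frac6{(a+2)(a+3)}$ | $\frac6{(a+1)(a+2)(a+3)}$ |
| $g_k$ | $0$ | $\frac a{a+3}$ | $\frac{4a}{(a+1)(a+3)}$ | $\frac6{(a+1)(a+3)}$ |

The system (7) has determinant $(1-f_3)(g_1-g_2)+g_3(f_1-f_2)$, which is positive for $a\ge3$. Its solution is
$$A=\frac{(a+1)(a+2)}{a+3},\qquad B=\frac{a(a+1)}{3(a+3)} .$$
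Thus $\sum_kN_k=\frac43(a+2)$, and (1) gives
$$6c+28=(a-3)^2+3(b+1)^2 .$$
Comparing with (2), we find that $a\ge3b+4$. But minimality and (6) give $a\le a'\le b'\le b$. This is a contradiction. ∎

### 2.2 The Casimir operator

For a $K$-type $\tau$, let $M_\tau$ be the space of highest weight vectors of type $\tau$ in the algebraic tensor product $V\otimes V$.

If $(a,b)$ occurs in $E_m\otimes E_{m'}$, then $m-m'\equiv b\pmod2$ and $|m-m'|\le\min(b,a/3)$. In particular, **no $K$-type with $a=1$ occurs in $V\otimes V$.**

Now let $\tau=(2j,2l)$ be special. Then $m=m'$, and $M_\tau$ has an orthonormal basis
$$e_m\in E_m\otimes E_m,\qquad m\ge m_\tau=\max(l,\lfloor j/3\rfloor)+1 .$$
Use primed variables for the second tensor factor, and put $[x,x']=x_1x_2'-x_2x_1'$. Then $e_m$ is a multiple of
$$
(x_1x_1')^j[x,x']^{3m-1-j}\,(y_1y_1')^l[y,y']^{m-1-l}. \tag{8}
$$
This formula shows that interchanging the two tensor factors acts on $M_\tau$ by $(-1)^{j+l}$.

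**Proposition 2.2.** *Let $\tau$ be special, and put $e^\tau=e_{m_\tau}$. Then $M_\tau=\mathbb C[H]e^\tau$, and $H$ is essentially self-adjoint on $M_\tau$. The spectral measure of $e^\tau$ consists of a positive density on $(-\infty,0)$ and finitely many atoms. Atoms occur only for $\tau=(2j,0)$, and they lie exactly at the points*
$$
(n+\tfrac12)^2,\qquad n\in\mathbb Z_{\ge0},\quad j-(3n+2)\in2\mathbb Z_{\ge0}. \tag{9}
$$

*Proof.* The space $V\otimes V$ is dense in the Fréchet space of smooth vectors for $G\times G$. The latter is dense in the Hilbert space and invariant under the diagonal $G$, so by [P] it is dense in the Fréchet space of smooth vectors for $G$. On that space $\Omega$ is essentially self-adjoint [NS]. It follows that $H$ is essentially self-adjoint on $V\otimes V$, and hence on $M_\tau$.

On $V\otimes V$ we have
$$\Omega=\Omega_{\mathfrak k}+\Omega_{\mathfrak p}\otimes1+1\otimes\Omega_{\mathfrak p}+2R,\qquad R=\sum_\xi Y_\xi\otimes Y_{-\xi},$$
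where $\Omega_{\mathfrak k}$ refers to the diagonal action. The first three terms act on $e_m$ by scalars. The operator $R$ preserves $M_\tau$ and changes $m$ by $\pm1$. So $H$ is tridiagonal, with diagonal entries
$$
h_m=\tfrac13j(j+1)+l(l+1)-2m^2-\tfrac7{36}. \tag{10}
$$

We next compute the modulus $b_m$ of the $(m,m+1)$ entry. The invariant tensor $R\in\mathfrak p\otimes\mathfrak p$ has squared norm $8$, whereas $\|[x,x']^3[y,y']\|^2=288$. By Lemma 1.1, the component of $Re_m$ in $E_{m+1}\otimes E_{m+1}$ is therefore, up to a phase,
$$\tfrac16c_m^2\,[x,x']^3[y,y']\,e_m .$$
Multiplication by $[x,x']$ multiplies the squared Fischer norm of $(x_1x_1')^j[x,x']^k$ by $(k+1)(2j+k+2)$. Apply this three times in $x$ and once in $y$. With $z=m+\frac12$ and $w=(2j+1)/6$, we get
$$
\begin{aligned}
b_m^2&=\frac{c_m^4}{36}\,(m-l)(m+l+1)\prod_{r=0}^2(3m-j+r)(3m+j+1+r)\\
&=\frac{\big(z^2-(l+\frac12)^2\big)\big(z^2-(w-\frac13)^2\big)\big(z^2-w^2\big)\big(z^2-(w+\frac13)^2\big)}{(z^2-\frac14)^2}.
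\end{aligned}
$$
This is positive for $m\ge m_\tau$, so $e^\tau$ is cyclic. We choose the phases of the $e_m$ so that the off-diagonal entries are positive.

Because $\tau$ is special, one of the four numbers $l+\frac12$, $w-\frac13$, $w$, $w+\frac13$ equals $\frac12$. Remove one copy of $\frac12$, and call the remaining numbers $\alpha,\beta,\gamma$, with $\alpha=m_\tau-\frac12$. They are listed in the appendix, and they satisfy the hypotheses of Lemma 1.2. Moreover,
$$\alpha^2+\beta^2+\gamma^2=\tfrac13j(j+1)+l(l+1)+\tfrac{11}{36}.$$
Thus $h_m$ and $b_m$ have the form (5).

For $(0,2l)$ and $(2,2l)$, the number $\beta+\gamma-\alpha-1$ is negative, so there are no atoms. For $(2j,0)$ it equals $j-2\lfloor j/3\rfloor-\frac32$. Considering the three residues of $j$ modulo $3$ gives (9). ∎

### 2.3 Identification of the constituents

The Casimir eigenvalue alone does not determine a representation. We recover the action of the whole centralizer $U(\mathfrak g)^K$ from finite-dimensional modules. Define $\mathfrak g$-homomorphisms
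$$\Phi_k:V\otimes V\to F_k^*\simeq F_k,\qquad \Phi_k(v\otimes v')(u)=(uv,v').$$

**Lemma 2.3.** *The maps $\Phi_k$, $k\ge0$, have zero common kernel.*

*Proof.* Suppose they all kill $\sum_rv_r\otimes v_r'$, where the $v_r$ are linearly independent. By (4), $\sum_r(uv_r,v_r')=0$ for every $u\in U(\mathfrak g)$. Since $V$ is simple, the Jacobson density theorem lets us prescribe the vectors $uv_r$ arbitrarily. Hence every $v_r'$ is zero. ∎

**Lemma 2.4.** *Let $\tau=(2j,2l)$ be special, and put $\varepsilon_\tau=j+l \bmod 2$. Then $\tau$ occurs in $I(s,\varepsilon_\tau)$. For each $u\in U(\mathfrak g)^K$ there is a polynomial $q_u$ such that $u$ acts on $M_\tau$ by $q_u(H)$, and on the $K$-type $\tau$ of $I(s,\varepsilon_\tau)$ by $q_u(s^2)$.*

*Proof.* The element $u$ preserves $M_\tau=\mathbb C[H]e^\tau$ and commutes with $H$. It therefore acts by a polynomial $q_u(H)$.

Since $M_\tau$ is infinite-dimensional, Lemma 2.3 shows that $\Phi_k(M_\tau)\ne0$ for infinitely many $k$. The identity $(X^kv,v')=(-1)^k(X^kv',v)$ shows that interchanging the tensor factors multiplies $\Phi_k$ by $(-1)^k$. So all these $k$ have parity $\varepsilon_\tau$.

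By (3), $\tau$ occurs in $I(s,\varepsilon_\tau)$, and by §1.2 its multiplicity is one. Thus $u$ acts on it by a scalar, which is a polynomial in $s$. This polynomial agrees with $q_u(s^2)$ at infinitely many points $s=-k-\frac32$, and hence everywhere. ∎

Let $Q(\tau,s)$ denote the irreducible subquotient of $I(s,\varepsilon_\tau)$ that contains $\tau$. Since $G$ is of type I, we can write
$$\pi\otimes\pi=\int_{\widehat G}^\oplus\kappa(\sigma)\,\sigma\,d\nu(\sigma),$$
with multiplicities $\kappa(\sigma)\ge1$. Let $H(\sigma)$ be the scalar by which $H$ acts in $\sigma$, and let $\widehat G_\tau$ be the set of those $\sigma$ that contain $\tau$.

**Proposition 2.5.** *Let $\tau$ be special. For almost every $\sigma\in\widehat G_\tau$ we have*
$$\kappa(\sigma)=1,\qquad \sigma\simeq Q(\tau,s)\quad\text{where } s^2=H(\sigma).$$
*The image of $\nu|_{\widehat G_\tau}$ under $\sigma\mapsto H(\sigma)$ is equivalent to the spectral measure in Proposition 2.2.*

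*Proof.* A smooth vector $v$ has smooth components $v_\sigma$ almost everywhere, and $(uv)_\sigma=uv_\sigma$ for $u\in U(\mathfrak g)$. This is clear for Gårding vectors, and every smooth vector is a finite sum of these [DM].

The closure of $M_\tau$ is the direct integral of the spaces of highest weight vectors of type $\tau$ in $\kappa(\sigma)\sigma$. The components of the $e_m$ therefore span a dense subspace of almost every fibre. Since $U(\mathfrak g)^K$ has countable dimension, we conclude that for almost every $\sigma\in\widehat G_\tau$, each $u\in U(\mathfrak g)^K$ acts on $\operatorname{Hom}_K(\tau,\sigma)$ by $q_u(H(\sigma))$.

By a theorem of Harish-Chandra (see [LMc]), $\operatorname{Hom}_K(\tau,\sigma)$ is a simple $U(\mathfrak g)^K$-module, and it determines the irreducible $(\mathfrak g,K)$-module of $\sigma$. So it is one-dimensional, and Lemma 2.4 gives $\sigma\simeq Q(\tau,s)$.

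In particular, $\sigma\mapsto H(\sigma)$ is injective on a conull subset of $\widehat G_\tau$. The closure of $H|_{M_\tau}$ is multiplication by this function, and it has the cyclic vector $e^\tau$. The remaining assertions follow from the spectral theorem. ∎

### 2.4 The discrete spectrum

By (9), the eigenvalue $(n+\frac12)^2$ appears in each of the $K$-types $(6n+4+4k,0)$, $k\ge0$. Taking $k=0$ in Proposition 2.5 shows that
$$D_n=Q\big((6n+4,0),\,n+\tfrac12\big)$$
is an atom of $\nu$. We must show that the other values of $k$ give nothing new.

**Lemma 2.6.** *If an atom $\sigma$ of $\nu$ contains a special $K$-type and $H(\sigma)=(n+\frac12)^2$, then $\sigma\simeq D_n$.*

*Proof.* Write $M_j$, $e^j$ and $m_j=\lfloor j/3\rfloor+1$ for the objects attached to $\tau=(2j,0)$. Since $e^j$ is cyclic, an atom $\sigma$ contains $(2j,0)$ if and only if $e^j_\sigma\ne0$.

Let $T\in U(\mathfrak g)$ be the symmetrization of
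$$(x_1^3y_1)\cdot(x_1^2x_2y_2)-(x_1^3y_2)\cdot(x_1^2x_2y_1)\in S^2(\mathfrak p).$$
This is a highest weight vector of type $(4,0)$. So $T$ maps $M_j$ to $M_{j+2}$, and it raises the index $m$ by at most one. By Lemma 1.1, the component of $Te_m$ in $E_{m+1}\otimes E_{m+1}$ is
$$c_m^2\,(x_1x_1')^2[x,x'][y,y']\,e_m\neq0 .$$
Consequently $Te^j=t_j(H)e^{j+2}$, where $t_j$ is a nonzero polynomial of degree $m_j+1-m_{j+2}$. This degree is $1$ if $3\mid j$, and $0$ otherwise. In every atom $\sigma$ we have
$$
Te^j_\sigma=t_j(H(\sigma))\,e^{j+2}_\sigma. \tag{11}
$$

Suppose that $j=3N$. The atom $D_N$ contains $(2j+4,0)$, but by (9) it does not contain $(2j,0)$. So (11) shows that the unique root of $t_j$ is $(N+\frac12)^2$. Hence
$$t_j\big((n+\tfrac12)^2\big)\ne0\qquad\text{whenever } j\ne3n .$$

Now let $\sigma$ be as in the statement. By (9) it contains $(6n+4+4k,0)$ for some $k\ge0$. If $k\ge1$, then (11) with $j=3n+2k$ shows that it also contains $(6n+4k,0)$. Repeating this step, we find that $\sigma$ contains $(6n+4,0)$. Proposition 2.5 gives $\sigma\simeq D_n$. ∎

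### 2.5 Proof of Theorem 0.1

No $K$-type with $a=1$ occurs in $\pi\otimes\pi$. By Proposition 2.1, the measure $\nu$ is therefore carried by the countably many sets $\widehat G_\tau$ with $\tau$ special. Proposition 2.5 then gives $\kappa=1$ almost everywhere. By Proposition 2.2, almost every $\sigma$ has either $H(\sigma)=-t^2$ with $t>0$, or $H(\sigma)=(n+\frac12)^2$.

In the first case $\sigma\simeq Q(\tau,it)=I(it,\varepsilon_\tau)$ for some special $\tau$. This representation contains $(0,0)$ if $\varepsilon_\tau=0$ and $(2,0)$ if $\varepsilon_\tau=1$, and it never contains both. The spectral measures of these two $K$-types are equivalent to Lebesgue measure on $(-\infty,0)$. Proposition 2.5, applied to them, gives the two direct integrals. It also shows that the $K$-fixed vectors generate exactly the first one.

In the second case $\sigma$ is one of the countably many representations $Q(\tau,n+\frac12)$. This part of $\nu$ is thus atomic, and by §2.4 its atoms are exactly the $D_n$. In particular, these modules are unitarizable.

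Finally, the interchange of the tensor factors commutes with $G$, so it acts by a sign on almost every constituent. By (8), the sign is $(-1)^\varepsilon$ on $I(it,\varepsilon)$ and $(-1)^n$ on $D_n$. ∎

**Example.** For $\tau=(0,0)$ the Wilson parameters are $\frac7{12},\frac34,\frac34,\frac{11}{12}$, in agreement with [Y]. The first atom appears for $\tau=(4,0)$. Its eigenvector is
$$\sum_{m\ge1}m\left(\frac{(\frac13)_{m-1}(\frac23)_{m-1}}{(\frac73)_{m-1}(\frac83)_{m-1}}\right)^{1/2}e_m,$$
where $(\cdot)_{m-1}$ is the rising factorial. The coefficients are $O(1/m)$, the eigenvalue of $H$ is $\frac14$, and the vector generates $D_0$.

**Remark.** For $n\ge1$, $D_n$ has the infinitesimal character of $F_{n-1}$. By the theorem of Salamanca-Riba [S], it is therefore a cohomological module $A_{\mathfrak q}(\lambda)$.

## 3. Other quaternionic groups

### 3.1 The $K$-fixed vectors

Now let $G$ be one of the groups in Theorem 0.2, and put $d=1,2,4,8$, respectively. Then $K=SU_2\times M$, where $M=Sp_3$, $SU_6$, $Spin_{12}$, $E_7$. As a $K$-module, $\mathfrak p=S^1\boxtimes W_1$, where $W_1$ is irreducible of dimension $6d+8$. Let $W_r$ be its $r$-th Cartan power.

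By [GW], the minimal representation has the Joseph ideal as its annihilator, so (4) holds, and its $K$-types are
$$E_m=S^{m-1}\boxtimes W_{m-d-1},\qquad m\ge d+1.$$
The element $\Omega_{\mathfrak k}$ acts on $E_m$ by $2m^2-\frac12-\frac32(d+1)^2$. Weyl's dimension formula gives (compare [LM])
$$\frac{\dim E_{m+1}}{\dim E_m}=\frac{(m+1)^2(m+d+1)(m+\frac d2+1)}{m^2(m-d)(m-\frac d2)}.$$

Define $u_m^\pm$ as in Lemma 1.1. At $m=d+1$ we have $u_m^-=0$. The first computation in the proof of Proposition 2.1 gives $U_+-U_-=(3d+4)d$ and $U_-=U_+/(d+1)$ on this $K$-type. Hence $u^+_{d+1}=(3d+4)(d+2)$.

As in Lemma 1.1, the quantity $u_m^++u_m^--2m^2$ is independent of $m$, and $u_m^+\dim E_m=u^-_{m+1}\dim E_{m+1}$. These relations have the unique solution
$$u_m^\pm=(m\pm1)\big(m\pm(d+1)\big)\big(m\pm(\tfrac d2+1)\big)/m .$$

### 3.2 Proof of Theorem 0.2

Define $P$, $\chi$ and $I(s,0)$ as in §1.2, with $\chi$ the character by which $P$ acts on $X$. Put $\rho=\frac12(3d+5)$ and $H=\frac12\Omega+\rho^2$. Then $H$ acts on $I(s,0)$ by $s^2$.

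The normalized identity operators of the spaces $E_m$ form an orthonormal basis of $(V\otimes V^*)^K$. As in §2.2, $H$ is an essentially self-adjoint Jacobi matrix in this basis, with
$$h_m=\rho^2-u_m^+-u_m^-,\qquad b_m^2=u_m^+u_{m+1}^- .$$
These entries have the form (5), with
$$(\alpha,\beta,\gamma)=\big(d+\tfrac12,\ \tfrac12(d+1),\ \tfrac12\big).$$
Here $\beta+\gamma<\alpha+1$. By Lemma 1.2, $H$ has simple spectrum, and its spectral measure is equivalent to Lebesgue measure on $(-\infty,0)$.

Lemma 2.3 holds for $V\otimes V^*$ with the same proof. If $F_k$ has a nonzero $K$-fixed vector, then so does the induced representation in which it embeds. This forces $\operatorname{sgn}(\chi)^k=1$, so $F_k\subset I(-k-\rho,0)$. The proofs of Lemma 2.4 and Proposition 2.5 therefore apply to the trivial $K$-type. Since $I(it,0)$ is irreducible for $t\neq0$, the theorem follows. ∎

## Appendix. Parameters of the Jacobi matrices

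The atoms lie at $s^2$, where $s$ runs over the positive numbers in the last column.

| $G$ | $\tau$ | $\alpha$ | $\beta,\ \gamma$ | $s$ |
|---|---|---|---|---|
| $G_{2(2)}$ | $(0,2l)$ | $l+\frac12$ | $-\frac16,\ \frac16$ | none |
| $G_{2(2)}$ | $(2,2l)$ | $l+\frac12$ | $\frac16,\ \frac56$ | none |
| $G_{2(2)}$ | $(6N,0)$ | $N+\frac12$ | $N-\frac16,\ N+\frac16$ | $N-\frac32,\ N-\frac72,\dots$ |
| $G_{2(2)}$ | $(6N+2,0)$ | $N+\frac12$ | $N+\frac16,\ N+\frac56$ | $N-\frac12,\ N-\frac52,\dots$ |
| $G_{2(2)}$ | $(6N+4,0)$ | $N+\frac12$ | $N+\frac56,\ N+\frac76$ | $N+\frac12,\ N-\frac32,\dots$ |
| $F_{4(4)}$ | trivial | $\frac32$ | $1,\ \frac12$ | none |
| $E_{6(2)}$ | trivial | $\frac52$ | $\frac32,\ \frac12$ | none |
| $E_{7(-5)}$ | trivial | $\frac92$ | $\frac52,\ \frac12$ | none |
| $E_{8(-24)}$ | trivial | $\frac{17}2$ | $\frac92,\ \frac12$ | none |
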